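\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{DCT}{Dynatomic Curve Theorem}
\newtheorem*{PCT}{Parabolic Cycle Theorem}
\newtheorem*{TT}{Transversality Theorem}
\newtheorem*{FT}{Faltings's Theorem}
\newtheorem*{VT}{Vojta's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exceptional specializations of dynatomic polynomials}
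\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The points of period $n$ of $x^k+c$ have a wreath product as their Galois group over $\Q(c)$, and this group survives specialization of $c$ outside a thin set. For $k=2$, Krumm suggested that only finitely many rational specializations are exceptional when $n\geq5$, and he verified this for $n=5,6,7,9$. We prove it for every $n\geq5$. More generally, we determine all pairs $(k,n)$ for which the exceptional set is finite over every number field. We also prove that the field generated by all preperiodic points of $x^k+c$ has only finitely many subfields containing $\C(c)$ of any given genus, which leads to uniform open image theorems. The proofs combine the disjointness of the branch loci of dynatomic fields, as used by Morton and by Bridy and Garton, with a count that applies to all permutation actions of the wreath product at once.
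\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A point is \emph{preperiodic} for a polynomial if its forward orbit is finite. We say that it has \emph{type} $(m,n)$ if it first enters a cycle after $m$ steps and that cycle has length $n$. Points of type $(0,n)$ have \emph{period} $n$. Fix an integer $k\geq2$ and an indeterminate $c$. Put $f=x^k+c$, and write $f_a=x^k+a$. The points of period $n$ of $f$ are the roots of the \emph{dynatomic polynomial}
\[
\Phi_n(c,x)=\prod_{d\mid n}\left(f^d(x)-x\right)^{\mu(n/d)}\in\Z[c,x].
\]
There are $\nu(n)=\sum_{d\mid n}\mu(n/d)k^d$ of them, in $r(n)=\nu(n)/n$ cycles. The permutations of these points that commute with $f$ form a group $G_n\simeq\Z/n\Z\wr S_{r(n)}$. By work of Bousch~\cite{Bousch}, Lau and Schleicher~\cite{LS}, and Morton~\cite{Mor98}, this is the Galois group of $\Phi_n$ over $\Q(c)$.

This paper concerns the following problem: given a number field $K$, describe the set
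\[
E_{k,n}(K)=\left\{a\in K\mid\Gal(\Phi_n(a,x)/K)\not\simeq G_n\right\}.
\]
Hilbert's irreducibility theorem says that this set is thin. Work of Morton~\cite{Mor92} and Krumm~\cite{Kru18} shows that $E_{2,n}(\Q)$ is infinite for $n\leq4$. In~\cite{Kru19}, Krumm reports evidence that $E_{2,n}(\Q)$ is finite for every $n\geq5$, and proves that it is finite for $n\in\{5,6,7,9\}$. His proof runs through the maximal subgroups of $G_n$ by computer. As he explains, this is already impractical for $G_{11}$, which has order $11^{186}\cdot186!$. In Section~\ref{applying} we settle the question.

\begin{theorem}\label{quadratic}
For every $n\geq5$, the set $E_{2,n}(\Q)$ is finite. In particular, $\Phi_n(a,x)$ is irreducible over $\Q$ for all but finitely many $a\in\Q$.
\end{theorem}

For other degrees and other fields, the answer involves a short list.

\begin{definition}\label{small}
The pair $(k,n)$ is \emph{small} if $n=1$, or if $n=2$ and $k\leq5$, or if it is one of
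\[
(2,3),\quad(2,4),\quad(2,8),\quad(3,3),\quad(3,4).
\]
\end{definition}

\begin{theorem}\label{classification}
The set $E_{k,n}(K)$ is finite for every number field $K$ if and only if $(k,n)$ is not small.
\end{theorem}

\noindent Note that $(2,8)$ is small. The case $n=8$ of Theorem~\ref{quadratic} holds only because an elliptic curve of conductor $24$ has rank zero over $\Q$.

Our method also handles all preperiodic points together. Let $\Sigma_\infty$ be the field they generate over $\C(c)$.

\begin{theorem}\label{openimage}
Let $k\geq2$.
\begin{enumerate}
\item For each $\gamma\geq0$, only finitely many finite extensions of $\C(c)$ inside $\Sigma_\infty$ have genus at most $\gamma$.
\item There is a constant $C(k)$ with the following property. Let $K$ be a number field containing the $k$th roots of unity, and let $N\geq1$. For all but finitely many $a\in K$, the Galois group over $K$ of the points of $f_a$ of types $(m,n)$ with $m,n\leq N$ has index at most $C(k)$ in the corresponding group for $f$ over $K(c)$.
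\item Let $F$ be the function field of a complex curve of genus $\gamma$, and let $a\in F$ be nonconstant. The Galois group over $F$ of all preperiodic points of $f_a$ has finite index in $\Gal(\Sigma_\infty/\C(c))$, bounded in terms of $k$ and $\gamma$ alone.
\end{enumerate}
\end{theorem}

\noindent These statements parallel the finiteness of the set of congruence subgroups of given genus~\cite{Thompson} and the uniform open image theorems of Cadoret and Tamagawa~\cite{CT} and of Cojocaru and Hall~\cite{CH}. In Section~\ref{applying} we also treat parameters of bounded degree, and we prove Krumm's conjecture on $p$-adic periodic points \cite[Conjecture~1.1]{Kru19} for each $n\geq5$, up to finitely many parameters. Our finite sets depend on $n$ and are not effectively determined, so we do not obtain uniform boundedness of rational periodic points.

Most work on the curves in this tower concerns the \emph{dynatomic curves}, which parametrize a marked point or cycle. Morton~\cite{Mor96} computed their genera, and Doyle and Poonen~\cite{DP} proved that their gonalities tend to infinity. Ji and Xie~\cite{JX} have recently studied genus and gonality in general one-parameter families. A recent preprint of Zhang~\cite{Zhang} addresses uniform boundedness of rational periodic points of $x^k+a$ for $k\geq4$, and under a condition on the field for $k=3$. Such results concern factors of $\Phi_n(a,x)$ of small degree. To control the whole Galois group, one must consider the curve attached to every subgroup of $G_n$.

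Our starting point is the method of Bridy and Garton~\cite{BG17} (see also~\cite{BG20}), which builds on~\cite{Mor98}. They make many dynatomic fields independent by arranging that no two share a finite branch point, compute statistics of the resulting product of wreath products, and then specialize by Hilbert's theorem. We show that disjoint branch loci give more than independence: a genus bound for one factor passes to every subgroup of the product. This lets us specialize by Faltings's theorem instead. The next example shows how we get a genus bound for one factor.

\begin{example}\label{eleven}
Take $k=2$ and $n=11$, so there are $186$ cycles. The splitting field of $\Phi_{11}$ has $1023$ finite branch points. Over $1013$ of them, inertia exchanges two cycles; call such an element $\tau$. Over the other $10$, it rotates one cycle; call such an element $\rho$. Let $H$ be any subgroup of $G_{11}$ of index $D\geq2$. For $\sigma\in G_{11}$, let $\ind\sigma$ be $D$ minus the number of orbits of $\sigma$ on $G_{11}/H$. The group $G_{11}$ is generated by $\rho$ and $185$ conjugates of $\tau$, and it is transitive on $G_{11}/H$. Hence $185\ind\tau+\ind\rho\geq D-1$. The branch points supply five such generating sets with some left over, so the genus $g$ of the fixed field of $H$ satisfies
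\[
2g-2\geq-2D+1013\ind\tau+10\ind\rho\geq-2D+5(D-1)+5=3D.
\]
Thus $g\geq2$, and we needed no information about $H$.
\end{example}

The inequality for generating sets used here is an elementary relative of the theorems of Ree~\cite{Ree} and Scott~\cite{Scott}. Covers with many transpositions as inertia, and the genera of their quotients, have been studied by M\"uller~\cite{Muller} and by Guralnick and Shareshian~\cite{GS}. The reduction of Theorem~\ref{quadratic} to genus bounds is the one Krumm uses.

We fix some conventions. Euler's function is $\varphi$, and $\mu_k$ is the group of $k$th roots of unity. For a permutation $\sigma$ of a finite set $\Omega$, the \emph{index} $\ind(\sigma,\Omega)$ is $|\Omega|$ minus the number of orbits of $\sigma$. Suppose that $\Sigma/\C(c)$ is a finite Galois extension with group $G$, and that $H\leq G$. We write $X_H$ for the smooth projective curve of the fixed field of $H$, and $g(H)$ for its genus. If $\sigma_b$ generates an inertia group over $b\in\mathbb{P}^1(\C)$, then the Riemann--Hurwitz formula reads
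\begin{equation}\label{RH}
2g(H)-2=-2[G:H]+\sum_b\ind(\sigma_b,G/H).
\end{equation}
Each term depends only on the conjugacy class of the inertia group.

Passing from Example~\ref{eleven} to the theorems takes four steps.
\begin{itemize}
\item In Section~\ref{ramification}, we describe the inertia groups for periodic and preperiodic points.
\item For low periods, the finite branch points do not supply enough generating sets. In Section~\ref{wreath}, we build another one from the inertia at infinity and obtain a sharp result.
\item A subgroup of a product can be proper and still surject onto each factor. In Section~\ref{tower}, we use disjointness of branch loci to handle such subgroups, and we then climb the preperiodic tower.
\item In Section~\ref{applying}, we specialize.
\end{itemize}

\section{Ramification of dynatomic polynomials}\label{ramification}

The facts in this section are essentially known. See~\cite{MV,Mor96,Mor98} for periodic points and~\cite{Gao,Doyle} for preperiodic points. Since we need exact counts for every $k$, we derive them from three standard theorems. Let $Z_n$ be the affine curve $\Phi_n(c,x)=0$, and let $\Sigma_n$ be the splitting field of $\Phi_n$ over $\C(c)$.

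\begin{DCT}[\cite{DH,Bousch,LS,Mor98,GO}]
The curve $Z_n$ is nonsingular. The Galois group of $\Phi_n$ is $G_n$, both over $\Q(c)$ and over $\C(c)$.
\end{DCT}

Call a cycle \emph{parabolic} if its multiplier is a root of unity. The next statement combines \cite[Theorem~4.5]{Silverman} with the fact that every cycle of attracting petals attracts a critical point with infinite orbit \cite[\S10]{Milnor}.

\begin{PCT}
Let $b\in\C$. Then $f_b$ has at most one parabolic cycle, and it has none if $0$ is preperiodic. Suppose that $x_0$ has period $m$ under $f_b$. Then $\Phi_n(b,x_0)=0$ if and only if either $n=m$, or the multiplier of $x_0$ is a root of unity of order $n/m$. If the multiplier has order $q\geq1$, then $x_0$ is a root of $f_b^{mq}(x)-x$ of multiplicity $q+1$.
\end{PCT}

\begin{TT}[\cite{DH,HT}]
If $0$ has type $(m,n)$ under $f_b$ with $m\geq2$, then $b$ is a simple root of $f^{m+n}(0)-f^m(0)\in\Z[c]$.
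\end{TT}

We begin at infinity.

\begin{lemma}\label{infinity}
Put $c=-t^{-k}$. The roots of $f^n(x)-x$ are Laurent series $x_w=w_0t^{-1}+O(1)$, indexed by the words $w=(w_i)_{i\in\Z/n\Z}$ with letters in $\mu_k$. The map $f$ shifts the word, and an inertia generator $\sigma_\infty$ multiplies every letter by the same primitive $k$th root of unity. If $k=2$, these series lie in $\Q((t))$.
\end{lemma}

\begin{proof}
With $f^i(x)=y_i/t$, the equations for a root become $y_i^k=1+t^{k-1}y_{i+1}$ for $i\in\Z/n\Z$. At $t=0$ their solutions are the $k^n$ words, and the Jacobian is invertible at each. Hensel's lemma lifts each word uniquely to $\Q(\mu_k)[[t]]$. Inertia acts by $t\mapsto\zeta t$ with $\zeta\in\mu_k$.
\end{proof}

In particular, $Z_n$ has $\nu(n)/k$ places at infinity. At each of them $t$ is a uniformizer and every $f^i(x)$ has a simple pole.

Call an element of $G_n$ a \emph{swap} if it is an involution that exchanges two cycles and fixes all other points. Call it a \emph{rotation} if it acts as a power of $f$ on one cycle and fixes all other points. All swaps are conjugate, and rotations of the same order generate conjugate subgroups. Let $B(m,q)$ be the set of $b\in\C$ for which $f_b$ has a cycle of length $m$ whose multiplier has order $q$, and put $B_n=\bigcup_{mq=n}B(m,q)$. By the Parabolic Cycle Theorem, the sets $B(m,q)$ are pairwise disjoint.

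\begin{proposition}\label{inertia}
The set of finite branch points of $\Sigma_n$ is $B_n$. Inertia is generated by a swap over $B(n,1)$, and by a rotation of order $q$ over $B(m,q)$ when $mq=n$ and $q>1$. Moreover,
\[
|B_n|=\frac{k-1}{k}\,\nu(n)
\qquad\text{and}\qquad
|B(m,q)|=\frac{k-1}{k}\,\varphi(q)\nu(m)\quad\text{for }q>1.
\]
\end{proposition}

\begin{proof}
By the Parabolic Cycle Theorem, $\Phi_n(b,x)$ is separable unless $b\in B_n$. Its multiple roots are $n$ double roots if $b\in B(n,1)$, and $m$ roots of multiplicity $q$ if $b\in B(m,q)$ with $q>1$. As $Z_n$ is nonsingular, inertia permutes cyclically the roots of $\Phi_n$ that collide at each multiple root, and it fixes the others. It also commutes with $f$. In the first case, two colliding points lie in different cycles, since their common limit has period $n$; so we get a swap. In the second case exactly $n$ points move, so we get a rotation of order $q$.

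For the counts, consider $\lambda_m=(f^m)'(x)=\prod_{i<m}kf^i(x)^{k-1}$ as a function on $Z_m$. By Lemma~\ref{infinity}, it takes each value $m(k-1)\nu(m)/k$ times, counting multiplicity. If $m\mid n$, differentiating $f^n(x)-x=\prod_{d\mid n}\Phi_d$ gives
\begin{equation}\label{derivative}
\lambda_m^{n/m}-1=\frac{\partial\Phi_m}{\partial x}\prod_{d\mid n,\ d\neq m}\Phi_d\qquad\text{on }Z_m.
\end{equation}
Let $\zeta$ have order $q>1$, and put $n=mq$. At a zero $(b,x_0)$ of $\lambda_m-\zeta$, the point $x_0$ has period $m$. There $Z_n$ is tangent to the line $c=b$ and $Z_m$ is not, so the two curves cross transversally. By~\eqref{derivative}, the zero is simple. Each such $b$ accounts for $m$ zeros, and summing over $\zeta$ gives $|B(m,q)|$.

Now apply~\eqref{derivative} with $m=n$. At a point of $Z_n$ with ramification index $e$ over the $c$-line, $\partial\Phi_n/\partial x$ vanishes to order $e-1$. Hence $\lambda_n-1$ has $n$ simple zeros over each $b\in B(n,1)$. Over each $b\in B(m,q)$ with $mq=n$ and $q>1$, it has $m$ zeros of order $(q-1)+1$. It has no other zeros, so $n|B_n|=n(k-1)\nu(n)/k$.
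\end{proof}

We turn to preperiodic points. Let $V_{m,n}$ be the set of points of type $(m,n)$ of $f$. The set $V_{1,n}$ consists of the points $\zeta x$ with $x\in V_{0,n}$ and $\zeta\in\mu_k\setminus\{1\}$, so it generates $\Sigma_n$ over $\C(c)$. For $m\geq1$, the set $V_{m+1,n}$ consists of the $k$th roots of $y-c$ for $y\in V_{m,n}$.

Call a finite set $I$ of pairs of positive integers a \emph{shape} if $(m,n)\in I$ whenever $m\geq1$ and $(m+1,n)\in I$. Let $\Sigma_I$ be the field generated over $\C(c)$ by the sets $V_{m,n}$ with $(m,n)\in I$. The Kummer description above shows that
\begin{equation}\label{branchI}
\parbox{0.85\textwidth}{a finite branch point $b$ of $\Sigma_I$ either lies in $B_n$ for some $(1,n)\in I$, or has the property that $0$ is preperiodic under $f_b$.}
\end{equation}

\begin{proposition}\label{kummer}
Let $m\geq1$, and suppose that $I$ and $J=I\setminus\{(m+1,n)\}$ are distinct shapes. Then $\Gal(\Sigma_I/\Sigma_J)=\prod_{y\in V_{m,n}}\mu_k$. Each factor of this product is an inertia group of $\Sigma_I$ over at least $\nu(n)k^{m-1}/2$ points of $\C$ that are unramified in $\Sigma_J$.
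\end{proposition}

\begin{proof}
Fix $\zeta\in\mu_k\setminus\{1\}$. Let $V^\zeta_{m,n}$ be the set of $y\in V_{m,n}$ with $f^{m-1}(y)\in\zeta V_{0,n}$. The Galois group over $\C(c)$ is transitive on $V^\zeta_{1,n}$. Transitivity on $V^\zeta_{m,n}$, together with the proposition for $m$, implies transitivity on $V^\zeta_{m+1,n}$. So by induction we may assume transitivity on $V^\zeta_{m,n}$.

Let $M$ be the set of $b$ such that $f_b^m(0)=\zeta x_0$ for some point $x_0\neq0$ of period $n$ of $f_b$. For such $b$, the point $0$ has type $(m+1,n)$, and the critical value $b$ has type $(m,n)$. To count $M$, consider the function $h=f^m(0)-\zeta x$ on $Z_n$. It has a pole of order $k^m$ at each place at infinity, so it has $\nu(n)k^{m-1}$ zeros. At a zero $(b,x_0)$, the point $0$ is preperiodic under $f_b$. Thus $f_b$ has no parabolic cycle, $x_0$ has period $n$, and $c-b$ is a uniformizer.

If $x_0\neq0$, then $b\in M$ and $b$ determines $x_0$. Since $h$ divides $f^{m+1+n}(0)-f^{m+1}(0)$, the zero is simple by the Transversality Theorem. If $x_0=0$, then $n\mid m$, so $x=f^m(x)=f^m(0)+O(x^k)$, and $h$ vanishes to the same order as $x$. The function $x$ has $\nu(n)/k$ zeros in all. Therefore
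\[
|M|\geq\nu(n)\left(k^{m-1}-1/k\right)\geq\nu(n)k^{m-1}/2.
\]

Now fix $b\in M$ and a place of $\Sigma_I$ over $b$. As $f_b$ has no parabolic cycle, the periodic points of $f$ specialize injectively and keep their periods. None of them specializes to $0$, so every preperiodic point keeps its type. Hence $y-c$ is a unit at our place for every preperiodic $y\in\Sigma_I$ outside $V_{m,n}$. It follows that $\Sigma_J$ is unramified over $b$, and that $V_{m,n}$ specializes bijectively onto the points of type $(m,n)$ of $f_b$. So exactly one $y\in V_{m,n}$ specializes to $b$, and it lies in $V^\zeta_{m,n}$.

Since $y-c$ divides $f^{m+n}(c)-f^m(c)=f^{m+1+n}(0)-f^{m+1}(0)$, it has a simple zero in $\Sigma_J$. The inertia group is therefore the factor $\mu_k$ indexed by $y$. By transitivity, every $y\in V^\zeta_{m,n}$ occurs for some place over $b$. Letting $\zeta$ vary completes the proof.
\end{proof}

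\section{Indices in wreath products}\label{wreath}

In this section we fix $n$ and write $\nu=\nu(n)$ and $r=r(n)$. Let $s\colon G_n\to\Z/n\Z$ be the homomorphism $((a_1,\dots,a_r),\pi)\mapsto\sum a_i$. It kills the swaps and sends a rotation of order $q$ to an element of order $q$. For even $n$, let $M_n=s^{-1}(2\Z/n\Z)$, a subgroup of index two. Here is the main technical result of the paper; we prove it after three lemmas.

\begin{theorem}\label{onelevel}
Let $H$ be a proper subgroup of $G_n=\Gal(\Sigma_n/\C(c))$, of index $D$.
\begin{enumerate}
\item We have $g(H)\geq\left(\varphi(n)/6-1\right)(D-1)$.
\item If $(k,n)$ is not small, then $g(H)\geq2$.
\item If $(k,n)=(2,8)$, then $g(H)\geq2$ unless $H=M_8$.
\end{enumerate}
Conversely, if $(k,n)$ is small, then some proper subgroup of $G_n$ has genus at most $1$.
\end{theorem}

\begin{lemma}\label{index}
Let $\sigma_1,\dots,\sigma_j$ be permutations of a finite set $\Omega$. Then $\sum_i\ind(\sigma_i,\Omega)\geq\ind(\sigma_1\cdots\sigma_j,\Omega)$. If they generate a transitive group, then $\sum_i\ind(\sigma_i,\Omega)\geq|\Omega|-1$.
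\end{lemma}

\begin{proof}
The index of $\sigma$ is the codimension of its fixed space in $\Q^\Omega$. So the common fixed space of the $\sigma_i$ has codimension at most $\sum_i\ind(\sigma_i,\Omega)$. This space is fixed by the product, and it is a line in the transitive case.
\end{proof}

Let $\rho$ be a rotation of order $n$, and let $\omega$ be the number of orbits of $\sigma_\infty$ on the set of cycles.

\begin{lemma}\label{generators}
The group $G_n$ is generated by $\rho$ and $r-1$ swaps. It is also generated by $\rho$, $\sigma_\infty$, and at most $\omega$ swaps.
\end{lemma}

\begin{proof}
A subgroup that contains $\rho$ and surjects onto $S_r$ contains all rotations, so it is $G_n$. The transpositions along the edges of a connected graph on the set of cycles generate $S_r$. For the first claim, take a spanning tree.

For the second, fix a cycle $A$. Join $A$ to $\sigma_\infty A$ if these differ, and join $A$ to one cycle in each of the other orbits of $\sigma_\infty$. The translates of these edges under powers of $\sigma_\infty$ form a connected graph. The swaps along the translates may be taken to be conjugates of the original ones by powers of $\sigma_\infty$.
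\end{proof}

For $n\geq2$, put $P=|B(n,1)|$ and $S=|B(1,n)|$. By Proposition~\ref{inertia},
\[
S=(k-1)\varphi(n)
\qquad\text{and}\qquad
P=\frac{k-1}{k}(\nu-T),\quad\text{where }T=\sum_{m\mid n,\ m<n}\varphi(n/m)\nu(m).
\]

\begin{lemma}\label{numerics}
If $n\geq5$, then $P\geq nr/3$. If $(k,n)$ is not small, or equals $(2,8)$, then
\begin{equation}\label{surplus}
P-(r-1)-\omega\geq3.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $T\leq\nu/3$ for $n\geq5$. With $j=\lfloor n/2\rfloor$, we have $T\leq(n-1)k^j$ and $\nu\geq k^n-2k^j$. So it suffices that $k^{n-j}\geq3n-1$, which holds if $k\geq3$ or $n\geq9$. For $k=2$ and $n=5,6,7,8$, the pairs $(\nu,T)$ are $(30,8)$, $(54,14)$, $(126,12)$, $(240,24)$. Thus $P\geq\frac{2(k-1)}{3k}nr\geq nr/3$ for all $n\geq5$.

Since $\omega\leq r$, inequality~\eqref{surplus} follows whenever $P\geq2r+2$. This covers the following cases.
\begin{itemize}
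\item If $k\geq3$ and $n\geq5$, then $P\geq20r/9$ and $r\geq9$.
\item If $k=2$ and $n\geq7$, then $P\geq7r/3$ and $r\geq6$.
\item If $(k,n)=(2,6)$, then $P=20$ and $r=9$.
\item If $n=4$ and $k\geq4$, then $P-2r=(k-1)(k^3-k^2-4k-2)/2\geq45$.
\item If $n=3$ and $k\geq5$, then $P-2r=(k-1)(k^2-2k-9)/3\geq8$.
\end{itemize}
In the remaining cases we compute $\omega$ from Lemma~\ref{infinity}. When $\gcd(k,n)=1$, the group $\langle\sigma_\infty\rangle$ acts freely on the cycles, so $\omega=r/k$. This gives $(P,r,\omega)=(11,6,3)$ for $(k,n)=(2,5)$, and $(39,20,5)$ for $(k,n)=(4,3)$. Finally, let $n=2$ and $k\geq6$. The cycles are the two-element subsets of $\mu_k$, so $r=k(k-1)/2$ and $\omega=\lfloor k/2\rfloor$. Also $P=(k-1)(k-2)$. The left side of~\eqref{surplus} is then $(k-2)(k-3)/2-\lfloor k/2\rfloor$, which is at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onelevel}]
Part (1) is vacuous for $n\leq4$, so in proving (1)--(3) we may assume that $n\geq2$ and $r\geq2$. Let $\tau$ be a swap, and compute all indices on $G_n/H$. Lemmas~\ref{index} and~\ref{generators} give
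\begin{align}
\ind\rho+(r-1)\ind\tau&\geq D-1,\label{first}\\
\ind\sigma_\infty+\ind\rho+\omega\ind\tau&\geq D-1.\label{second}
\end{align}
On the other hand, \eqref{RH} and Proposition~\ref{inertia} give
\begin{equation}\label{lower}
2g(H)\geq\ind\sigma_\infty+P\ind\tau+S\ind\rho-2(D-1).
\end{equation}
For $n\geq5$, we have $P\geq(r-1)\varphi(n)/3$ and $S\geq\varphi(n)/3$. So (1) follows from~\eqref{first} and~\eqref{lower}.

Now suppose that $(k,n)$ is not small or equals $(2,8)$. Then $S\geq2$. Combining \eqref{first}, \eqref{second}, \eqref{lower}, and Lemma~\ref{numerics}, we get
\[
2g(H)\geq\left(P-(r-1)-\omega\right)\ind\tau+(S-2)\ind\rho\geq3\ind\tau.
\]
Hence $g(H)\geq2$ if $\tau$ acts nontrivially on $G_n/H$.

Suppose instead that $\tau$ acts trivially, so that $H$ contains every swap. By Lemma~\ref{generators}, the subgroup generated by the swaps has index at most $n$, so it equals $\ker s$. Thus $X_H$ is a cyclic cover of the $c$-line of degree $D\mid n$. It is totally ramified over $B(1,n)$, so $2g(H)\geq(S-2)(D-1)$. For $(k,n)=(2,8)$ we have $S=4$, and (3) follows.

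For (2), enlarging $H$ cannot increase the genus, so we may assume that $D$ is prime. The cover is then totally ramified over $B(m,n/m)$ for every proper divisor $m$ of $n$ with $D\nmid m$. If there are $\beta$ such points, then $2g(H)\geq(\beta-2)(D-1)$. It suffices to have $\beta\geq5$, or $\beta\geq4$ with $D$ odd. We know that $\beta\geq S$, and the only pairs with $S\leq4$ that are not small are
\[
(2,5),\quad(2,10),\quad(2,12),\quad(3,6),\quad(2,6).
\]
The first four have $S=4$. If $D=2$ in one of these cases, then $n$ has an odd divisor $m>1$, and the nonempty set $B(m,n/m)$ makes $\beta\geq5$. For $(2,6)$, we have $\beta=2+3$ if $D=2$, and $\beta=2+2$ if $D=3$. This proves (2).

It remains to treat the small pairs. If $n=1$, the stabilizer of a point gives the rational curve $c=x-x^k$. If $n\in\{2,4,8\}$, then $X_{M_n}$ is a double cover with $S\leq4$ finite branch points, so its genus is at most $1$. If $(k,n)=(2,3)$, then $\ker s$ gives a triple cover with two finite branch points, again of genus at most $1$. If $(k,n)=(3,3)$, let $H$ be the stabilizer of a cycle. Then $D=8$ and $P=12$, and $\sigma_\infty$ fixes two cycles and permutes the other six in two orbits. So $2g(H)-2=-16+12+4=0$.
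\end{proof}

\section{Genera in the preperiodic tower}\label{tower}

The first statement of the next lemma is the independence argument of~\cite{Mor98,BG17}. The second is the refinement that we need.

\begin{lemma}\label{decouple}
Let $\Sigma$ and $\Sigma'$ be finite Galois extensions of $\C(c)$ with no finite branch point in common, and let $G$ and $G'$ be their groups. Then $\Gal(\Sigma\Sigma'/\C(c))=G\times G'$. For every $H\leq G\times G'$,
\[
\frac{g(H)-1}{[G\times G':H]}\geq\frac{g(H\cap G)-1}{[G:H\cap G]},
\]
where the genus on the right is computed in $\Sigma$. The inequality is strict if $G'\not\subseteq H$ and the fixed field of $H\cap G$ in $\Sigma$ is unramified at infinity.
\end{lemma}

\begin{proof}
The field $\Sigma\cap\Sigma'$ is unramified over the affine line, so it is $\C(c)$. This gives the product decomposition.

Choose inertia generators, one for each branch point, that generate $G\times G'$ and have product $1$. Those over finite branch points of $\Sigma$ lie in $G$, and those over finite branch points of $\Sigma'$ lie in $G'$. Let $R$ and $R'$ be the respective sums of their indices on $\Omega=(G\times G')/H$. Write the generator at infinity as $\sigma\sigma'$, with $\sigma\in G$ and $\sigma'\in G'$. Projecting the product relation to $G'$ expresses $(\sigma')^{-1}$ as the product of the generators counted by $R'$. By Lemma~\ref{index},
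\[
\ind(\sigma,\Omega)\leq\ind(\sigma\sigma',\Omega)+\ind(\sigma',\Omega)\leq\ind(\sigma\sigma',\Omega)+R'.
\]
Hence
\[
2g(H)-2=-2|\Omega|+R+R'+\ind(\sigma\sigma',\Omega)\geq-2|\Omega|+R+\ind(\sigma,\Omega).
\]
The group $G'$ commutes with $G$ and permutes its orbits transitively. So, as a $G$-set, $\Omega$ is a disjoint union of copies of $G/(H\cap G)$. By~\eqref{RH}, each copy contributes $2g(H\cap G)-2$ to the right side. This proves the inequality.

Under the final hypotheses, $\ind(\sigma,\Omega)=0$. Also $R'>0$, because the generators counted by $R'$ generate $G'$, which acts nontrivially. So the inequality is strict.
\end{proof}

The sets $B_n$ are pairwise disjoint, so $\Sigma_1\cdots\Sigma_N$ has group $G_1\times\cdots\times G_N$. Theorem~\ref{onelevel} and Lemma~\ref{decouple} now give the following.

\begin{corollary}\label{product}
Let $H\leq G_1\times\cdots\times G_N$, and suppose that $G_n\not\subseteq H$ for some $n\leq N$. If $(k,n)$ is not small, then $g(H)\geq2$. If $(k,n)=(2,8)$, then either $g(H)\geq2$ or $H=M_8\times\prod_{j\neq8}G_j$.
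\end{corollary}

\begin{proof}
Apply Lemma~\ref{decouple} with $\Sigma=\Sigma_n$. The only case needing comment is $(k,n)=(2,8)$ with $H\cap G_8=M_8$. The double cover $X_{M_8}$ has four finite branch points, so it has genus $1$ and is unramified at infinity. The strict inequality gives $g(H)\geq2$ unless $H$ contains all the other factors.
\end{proof}

For an integer $\gamma\geq0$, define the shape
\[
I_\gamma=\left\{(m,n)\in\Z_{>0}^2\mid k^{m-2}\varphi(n)\leq6(\gamma+1)\right\}.
\]

\begin{theorem}\label{rademacher}
Every finite extension $L$ of $\C(c)$ inside $\Sigma_\infty$ of genus at most $\gamma$ is contained in $\Sigma_{I_\gamma}$.
\end{theorem}

\begin{proof}
Let $I\supseteq I_\gamma$ be a minimal shape with $L\subseteq\Sigma_I$, and suppose that $I\neq I_\gamma$. Choose $(m,n)\in I\setminus I_\gamma$ with $m$ as large as possible. Then $J=I\setminus\{(m,n)\}$ is a shape containing $I_\gamma$. Put $G=\Gal(\Sigma_I/\C(c))$, $H=\Gal(\Sigma_I/L)$, and $A=\Gal(\Sigma_I/\Sigma_J)$. By minimality, $A\not\subseteq H$. We will show that $g(H)>\gamma$.

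Suppose that $m=1$. Then no pair in $J$ has second entry $n$. By~\eqref{branchI} and the Parabolic Cycle Theorem, $\Sigma_n$ and $\Sigma_J$ share no finite branch point. So $A=G_n$, and $H\cap G_n$ is a proper subgroup of $G_n$. Theorem~\ref{onelevel}(1) gives $g(H\cap G_n)\geq\varphi(n)/6-1>2\gamma+1$. Lemma~\ref{decouple} then gives $g(H)\geq g(H\cap G_n)>\gamma$.

Suppose that $m\geq2$. By Proposition~\ref{kummer}, the normal subgroup $A$ is a product of copies of $\mu_k$. Its orbits on $G/H$ have a common size $d\geq2$, and some copy of $\mu_k$ acts nontrivially. Let $\tau$ generate that copy. As $A$ is abelian, $\tau$ has no fixed point on any $A$-orbit where it acts nontrivially. Thus $\ind(\tau,G/H)\geq d/2$.

By Proposition~\ref{kummer} again, $\tau$ generates an inertia group over $\beta$ points that are unramified in $\Sigma_J$, where
\[
\beta\geq\nu(n)k^{m-2}/2\geq\varphi(n)k^{m-2}/2>3(\gamma+1).
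\]
In particular $\beta\geq4$. The curve $X_{HA}$ is unramified over these points. The Riemann--Hurwitz formula for the map $X_H\to X_{HA}$, which has degree $d$, gives
\[
2g(H)-2\geq-2d+\beta d/2\geq\beta-4.
\]
So $g(H)\geq\beta/2-1>\gamma$.
\end{proof}

\section{Applying the theorems of Faltings and Vojta}\label{applying}

We use two finiteness theorems.

\begin{FT}[\cite{Faltings}]
A curve of genus at least $2$ over a number field $K$ has finitely many $K$-rational points.
\end{FT}

\begin{VT}[{\cite[Corollary~0.3]{Vojta}}]
Let $X$ be a curve of genus $g$ over a number field $K$, and let $\pi\colon X\to\mathbb{P}^1$ be a $K$-morphism of degree $D\geq1$. If $g-1>(e-1)D$, then only finitely many $z\in X(\overline{K})$ satisfy $[K(z):K]\leq e$ and $K(z)=K(\pi(z))$.
\end{VT}

\begin{remark}\label{specialize}
Suppose that a separable polynomial in $K[c][x]$, monic in $x$, has the same Galois group $G$ over $K(c)$ and over $\C(c)$. Then the curves $X_H$ are defined and geometrically irreducible over $K$. For all but finitely many $a\in\overline{K}$, the Galois group over $K(a)$ of the specialization at $a$ is a subgroup of $G$, well defined up to conjugacy. It lies in a conjugate of $H$ if and only if $X_H$ has a $K(a)$-rational point over $a$. (See the proof of \cite[Proposition~3.3.1]{Serre}.)

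The hypothesis holds for $\Phi_1\cdots\Phi_N$ over any $K$, and for the points belonging to any shape if $\mu_k\subseteq K$. Indeed, the group over $K(c)$ embeds in $G_n$ at each periodic step and in $\prod_{y\in V_{m,n}}\mu_k$ at each Kummer step, and these bounds are already attained over $\C(c)$.
\end{remark}

The one curve of genus $1$ in Corollary~\ref{product} must be examined directly.

\begin{lemma}\label{eight}
Let $k=2$, and let $n\geq4$ be a power of $2$. Over $\Q$, the curve $X_{M_n}$ has equation $y^2=\Delta_n(c)$, where $\Delta_n$ is the monic polynomial of degree $n/2$ whose set of roots is $B(1,n)$. The set $X_{M_8}(\Q)$ is finite.
\end{lemma}

\begin{proof}
The finite branch locus of this double cover is $B(1,n)$, so its function field is $\Q(c,\sqrt{\kappa\Delta_n})$ for some $\kappa\in\Q^\times$. By Lemma~\ref{infinity}, this field embeds in $\Q((t))$ with $c=-t^{-2}$. Being monic of even degree, $\Delta_n$ is a square in $\Q((t))$. So $\kappa$ is a square.

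Put $u=4c$. The multipliers $\lambda_1,\lambda_2$ of the fixed points of $f$ are the roots of $\lambda^2-2\lambda+u$. Hence $X_{M_8}$ is the curve
\[
v^2=(\lambda_1^4+1)(\lambda_2^4+1)=u^4+2u^2-16u+17.
\]
The substitution $X=(1+u^2-v)/2$, $Y=2-uX$ is a birational map to
\[
Y^2=(X-1)(X-2)(X+2).
\]
This is the curve 24A1 of Cremona's tables~\cite{Cremona}, and it has rank zero over $\Q$.
\end{proof}

We can now treat all periods up to $N$ at once.

\begin{theorem}\label{joint}
Let $K$ be a number field and $N\geq1$. For all but finitely many $a\in K$, the Galois group of $\prod_{n\leq N}\Phi_n(a,x)$ over $K$ contains the factor $G_n$ for every $n\leq N$ such that $(k,n)$ is not small. If $k=2$ and $K=\Q$, it contains $\prod_{5\leq n\leq N}G_n$ for all but finitely many $a$.
\end{theorem}

\begin{proof}
Let $H\leq G_1\times\cdots\times G_N$ fail to contain one of the stated factors. By Corollary~\ref{product}, Faltings's Theorem, and Lemma~\ref{eight}, the set $X_H(K)$ is finite. There are finitely many such $H$, so Remark~\ref{specialize} finishes the proof.
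\end{proof}

\begin{proof}[Proof of Theorems~\ref{quadratic} and~\ref{classification}]
The finiteness statements follow from Theorem~\ref{joint}. If $(k,n)$ is small, Theorem~\ref{onelevel} provides a proper subgroup $H$ with $g(H)\leq1$. Then $X_H(K)$ is infinite for some number field $K$, and so is $E_{k,n}(K)$, by Remark~\ref{specialize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{openimage}]
Part (1) follows from Theorem~\ref{rademacher}. For (2), apply Remark~\ref{specialize} and Faltings's Theorem to the shape $\{1,\dots,N\}^2$. For all but finitely many $a\in K$, the specialized group $H$ has $g(H)\leq1$. Its fixed field then lies in $\Sigma_{I_1}$, so we may take $C(k)=[\Sigma_{I_1}:\C(c)]$.

For (3), identify $\C(c)$ with $\C(a)\subseteq F$. The index in question is $[F\cap\Sigma_\infty:\C(c)]$. The field $F\cap\Sigma_\infty$ has genus at most $\gamma$, so the index is at most $[\Sigma_{I_\gamma}:\C(c)]$.
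\end{proof}

The dependence on $D$ in Theorem~\ref{onelevel}(1) lets the field of definition vary.

\begin{theorem}\label{degree}
Let $K$ be a number field and $e\geq1$, and suppose that $\varphi(n)>12e$. Then $\Gal(\Phi_n(a,x)/K(a))\simeq G_n$ for all but finitely many $a\in\overline{K}$ with $[K(a):K]\leq e$.
\end{theorem}

\begin{proof}
If $H<G_n$ has index $D\geq2$, then
\[
g(H)-1>(2e-1)(D-1)-1=(e-1)D+e(D-2)\geq(e-1)D.
\]
A $K(a)$-rational point of $X_H$ over $a$ has field of definition exactly $K(a)$. Now apply Vojta's Theorem and Remark~\ref{specialize}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{degree} cannot be weakened to $\varphi(n)\geq2e$. Let $k=2$, and let $n\geq4$ be a power of $2$. Write $\Delta_n=Q^2+R$ in $\Q[c]$, with $\deg R<\deg Q=n/4$. For $w\in\Q^\times$, each root $a$ of $2wQ+w^2-R$ has degree at most $n/4=\varphi(n)/2$ and satisfies $\Delta_n(a)=(Q(a)+w)^2$. Each $a$ arises from at most two values of $w$. By Lemma~\ref{eight}, this gives infinitely many $a$ whose Galois group lies in $M_n$.
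\end{remark}

Finally, Krumm conjectures that for every $n\geq4$ and $a\in\Q$, a positive density of primes $p$ have the property that $x^2+a$ has no point of period $n$ in $\Q_p$ \cite[Conjecture~1.1]{Kru19}. He proves this for $n=4$ in~\cite{Kru18}, and for $n\in\{5,6,7,9\}$ with finitely many exceptions in~\cite{Kru19}. Theorem~\ref{joint} extends the latter result to all $n\geq5$, and shows that different periods behave independently.

\begin{corollary}\label{density}
Let $k=2$, and let $\mathcal{N}$ be a finite set of integers $n\geq5$. For all but finitely many $a\in\Q$, the set of primes $p$ for which $x^2+a$ has no point in $\Q_p$ with period in $\mathcal{N}$ has density
\[
\prod_{n\in\mathcal{N}}\ \sum_{j=0}^{r(n)}\frac{(-1)^j}{j!\,n^j}>0.
\]
\end{corollary}

\begin{proof}
For all but finitely many $a$, the roots of $\Phi_n(a,x)$ are exactly the points of period $n$ for each $n\in\mathcal{N}$. By Theorem~\ref{joint}, we may also assume that their joint Galois group is $\prod_{n\in\mathcal{N}}G_n$. By the Frobenius density theorem, the density we want is the proportion of elements of this product that fix no root.

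An element of $G_n$ that fixes a point fixes its whole cycle pointwise. With $r=r(n)$, the proportion of $G_n$ that fixes $j$ given cycles pointwise is $(r-j)!/(r!\,n^j)$. Inclusion--exclusion gives the stated sum, and this sum is at least $1-1/n$.
\end{proof}

\end{document}
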